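\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\un}{\underline n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Free generators for primitive elements]
{Free generators for non-associative primitive elements and the Hausdorff Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerritzen and Holtkamp proved that the components of the
non-associative Hausdorff series $H$ are primitive for the
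co-addition. We prove that their polarizations generate all
primitive operations, and that $H(x,x)=2x$ is the only relation.
So in characteristic 0 the operad of primitive elements is free,
with $2^n-3$ generators of arity $n$. Over any commutative ring it
is free as a shuffle operad, and it is free as a symmetric operad
if and only if the ring contains $\Q$.

For any set of variables, over $\Z$ and over any field, we construct
a basis of the primitive elements and a set of primitive free
generators of the algebra of constants. Over any field, every Hopf
subalgebra of a free non-associative algebra is freely generated by
primitive elements.
\end{abstract}

\maketitle

Let $R\{X\}$ be the free unitary non-associative algebra on a set
$X$ over a commutative ring $R$. The co-addition $\Delta$ is the
algebra homomorphism with $\Delta(x)=x\otimes1+1\otimes x$ for
$x\in X$. Its multi-linear primitive elements form an operad $\cP$,
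the non-associative counterpart of the Lie operad.

Over a field of characteristic 0, Gerritzen and Holtkamp \cite{GH}
proved two theorems about $\Delta$. The algebra of constants in one
variable is freely generated by primitive elements (Theorem 4.4
there), which they expected to hold for several variables too. And
the series $H$ defined by $\exp(H)=\exp(x)\exp(y)$, with $\exp$ the
exponential of \cite{DG}, has primitive components (Theorem 6.1
there).

More is now known in characteristic 0. Shestakov and Umirbaev
\cite{SU} found generators of $\cP$ and a
Poincar\'e-Birkhoff-Witt theorem. By their work and that of
P\'erez-Izquierdo \cite{PI}, $\cP$ is the operad of Sabinin
algebras, cf.\ \cite{Lo}, \S4.1. This gives a presentation with
infinitely many non-linear relations. Holtkamp \cite{Ho} computed
the characters of $\cP$ and of its analogues for several operations,
and asked for generators and relations for these analogues.
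Chibrikov \cite{Ch} constructed bases of free Sabinin algebras and
proved that their subalgebras are free, cf.\ \cite{MPS1}. Mostovoy,
P\'erez-Izquierdo and Shestakov \cite{MPS2} expressed a Hausdorff
series through the operations of \cite{SU}. The constants in several
variables were studied in \cite{DH}.

\medskip

We strengthen both theorems of \cite{GH}. For the Hausdorff series
we prove a converse: every primitive operation is obtained from $H$,
in an essentially unique way. Precisely, $\cP$ is the \emph{free}
operad on the polarized components of $H$, taken modulo the linear
relation $H(x,x)=2x$; see Theorem \ref{thmhaus}.

We then settle the question of freeness over every ring. The operad
$\cP$ is always free as a shuffle operad, on explicit generators with
integer coefficients, and a simple linear test decides whether a
given family generates freely (Theorem \ref{thmfree}). Generators of
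arity $n$ can be chosen compatibly with the symmetric group if and
only if $(n-1)!$ is invertible in $R$ (Theorem \ref{thmsharp}).

For the constants we remove the restrictions on the number of
variables and on the characteristic, and we write down the generators
(Theorem \ref{thmconst}). Over a field, the existence of primitive
free generators holds for every Hopf subalgebra (Theorem
\ref{thmsub}). In characteristic 0 this existence statement can also
be derived from \cite{Ch} and \cite{PI}.

\medskip

Two further earlier results are related to Theorem \ref{thmhaus}.
Coordinates on a local loop in which $x\cdot x=2x$ go back to Akivis
\cite{Ak}, and Sabinin algebras are equivalent to formal loops by
Mostovoy and P\'erez-Izquierdo \cite{MP}. Together these offer
another route to the case of characteristic 0, although we have not
found the freeness of $\cP$ stated in the literature. For a
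different, non-cocommutative comultiplication on $R\{X\}$, the
primitive operad was shown to be free in \cite{HLR}. Our proofs use
none of these results.

\medskip

The main tool, introduced in section 1, is a linear map that records
how the leaves of a tree are divided at the root. In section 2 it
yields a basis of $R\{X\}$ adapted to $\Delta$. Section 3 treats
constants and Hopf subalgebras, section 4 the operad $\cP$, and
section 5 the Hausdorff series. In section 6 we answer the question
of \cite{Ho}, and we treat the commutative case.

\section{Co-Addition and the Root Map.}

Let $R\neq0$ be a commutative ring with unit and $A=R\{X\}$. The
planar binary trees with leaves labeled by $X$ form a basis of $A$,
the empty tree being $1$. Let $A^{(d)}$ be the component of degree
$d$, and $A_+=\bigoplus_{d\geq1}A^{(d)}$. Multiplication is an
isomorphism
\begin{equation}\label{eqfree}
\bigoplus_{i+j=d,\ i,j\geq1}A^{(i)}\otimes A^{(j)}\longrightarrow A^{(d)}
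\qquad(d\geq2).
\end{equation}
For a set $J$ of leaves of a tree $t$, let $t|J$ be the tree obtained
by substituting $1$ for all other leaves. Then
\begin{equation}\label{eqdelta}
\Delta(t)=\sum_J\,(t|J)\otimes(t|J^c).
\end{equation}
An element $f$ is primitive if $\Delta(f)=f\otimes1+1\otimes f$. A
substitution of primitive elements for the variables commutes with
$\Delta$, so it preserves primitivity. We write $|f|$ for the sum of
the coefficients of $f$. Note that $|fg|=|f||g|$.

\begin{defn}
Let $\un=\{1,\dots,n\}$. Let $\cM(n)$ be the module of multi-linear
polynomials in $x_1,\dots,x_n$, and $\cP(n)$ the submodule of
primitive ones. The module $\cD(n)\subseteq\cP(n)$ of
\emph{decomposable} elements is spanned by all $F(g_1,\dots,g_k)$
with $2\leq k<n$ and $F\in\cP(k)$, where the $g_i$ are multi-linear
primitive elements in the blocks of a partition of $\{x_1,\dots,x_n\}$.

For $n\geq2$ let $V(n)$ be the free module with basis $v_S$,
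$\emptyset\neq S\subsetneq\un$, and let
\[
W(n)=\Bigl\{\sum c_Sv_S:\ \sum c_S=0\Bigr\}.
\]
This module has the $2^n-3$ elements $v_S-v_{\{1\}}$, $S\neq\{1\}$,
as a basis. The \emph{root map} $\rho:\cM(n)\to V(n)$ sends a tree
$t_1t_2$ to $v_S$, where $S$ is the set of indices occurring in
$t_1$. It commutes with the symmetric group $\Sigma_n$.
\end{defn}

If $f$ and $g$ are multi-linear in the variables indexed by $S$ and
$S^c$, then
\begin{equation}\label{eqrho}
\rho(fg)=|f||g|\,v_S.
\end{equation}

\begin{lemma}\label{lemroot}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If $f\in\cP(n)$, then $|f|=0$. Hence $\rho(\cP(n))\subseteq W(n)$.
\item[(ii)] Let $t$ be a tree with $k$ leaves, $2\leq k<n$, and let
$g_1,\dots,g_k$ be as in the definition of $\cD(n)$. Then
$\rho(t(g_1,\dots,g_k))=0$. Hence $\rho(\cD(n))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqdelta}, the terms of $\Delta(f)$ with first factor $x_1$
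add up to $x_1\otimes f(1,x_2,\dots,x_n)$. This vanishes for
primitive $f$, which gives (i). In (ii) some $g_i$ has degree
$\geq2$, so $|g_i|=0$. Then one of the two factors of
$t(g_1,\dots,g_k)$ has coefficient sum $0$, and \eqref{eqrho} applies.
\end{proof}

The next construction is a mirror image of the Dynkin-type operator
of \cite{MPS2}. For a multi-linear tree $t$ with index set $I\ni1$,
define $\gamma(t)$ recursively by
\begin{equation}\label{eqgamma}
t=\sum_{1\in J\subseteq I}\gamma(t|J)\cdot\bigl(t|(I\setminus J)\bigr).
\end{equation}
The term $J=I$ is $\gamma(t)$ itself, so $\gamma(t)$ has integer coefficients.

\begin{proposition}\label{propgamma}
The element $\gamma(t)$ is primitive. If $I=\un$ and $n\geq2$, then
$\rho(\gamma(t))=\rho(t)-v_{\{1\}}$.
\end{proposition}

\begin{proof}
1) Write $t_J=t|J$ and $\gamma_J=\gamma(t_J)$. By \eqref{eqdelta},
and by \eqref{eqgamma} for the trees $t_L$,
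\begin{align*}
\sum_{J\ni1}(\gamma_J\otimes1+1\otimes\gamma_J)\,\Delta(t_{I\setminus J})
&=\sum_{L\ni1}(t_L\otimes t_{I\setminus L}+t_{I\setminus L}\otimes t_L)\\
&=\Delta(t)=\sum_{J\ni1}\Delta(\gamma_J)\,\Delta(t_{I\setminus J}).
\end{align*}
By induction the terms with $J\neq I$ in the first and the last sum
agree. So the terms with $J=I$ agree too, and $\gamma_I$ is primitive.

2) Apply $\rho$ to \eqref{eqgamma}. The term $J=\{1\}$ gives
$v_{\{1\}}$. The terms with $1<\#J<n$ give $0$, since $|\gamma_J|=0$.
\end{proof}

\begin{defn}
A family of elements $F_{n,S}\in\cP(n)$, for $n\geq2$ and
$\emptyset\neq S\subsetneq\un$, is \emph{admissible} if
$\rho(F_{n,S})=v_S-v_{\{1\}}$ and $F_{n,\{1\}}=0$.
\end{defn}

\begin{example}\label{exadm}
Let $x_S=x_{i_1}(x_{i_2}(\cdots x_{i_k}))$ for $S=\{i_1<\dots<i_k\}$.
By Proposition \ref{propgamma}, the elements
\[
F_{n,S}=\gamma(x_S\cdot x_{S^c}),\qquad S\neq\{1\},
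\]
together with $F_{n,\{1\}}=0$, are admissible over every ring. Here
$F_{2,\{2\}}$ is the commutator $[x_2,x_1]$, the element
$F_{3,\{1,2\}}$ is the associator $(x_1,x_2,x_3)$, and
\[
F_{4,\{1,2\}}=(x_1x_2)(x_3x_4)-x_1(x_2(x_3x_4))
-(x_1,x_2,x_3)x_4-(x_1,x_2,x_4)x_3.
\]
\end{example}

\section{A Basis of Primitive Elements.}

Fix an admissible family. Let $p$ be either $\infty$, which is
allowed for every $R$, or a prime with $pR=0$.

By a \emph{monomial} over a totally ordered set $B$ of letters we
mean a commutative and associative one. Its \emph{length} is the
number of its letters, counted with multiplicity. It is
\emph{reduced} if all exponents are $<p$. Let $R[B]_p$ be the
polynomial ring modulo the $p$-th powers of the letters (the full
polynomial ring if $p=\infty$). It is a bialgebra in which the
letters are primitive, and the reduced monomials form a basis.

A \emph{pair} is an ordered pair $(\alpha,\beta)$ of reduced
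monomials $\neq1$. Its length is that of $\alpha\beta$. It is
\emph{standard} if $\alpha\beta$ is reduced and $\alpha$ is the least
letter of $\alpha\beta$. Thus standard pairs correspond bijectively
to reduced monomials of length $\geq2$.

\begin{defn}
A \emph{basic set} over $X$ is a totally ordered graded set $B$ as
follows. The letters of degree $1$ are the elements of $X$. The
letters of degree $d\geq2$ are symbols $\langle\alpha,\beta\rangle$,
one for each non-standard pair of total degree $d$.
\end{defn}

Such a set is built degree by degree, and at each step the order may
be extended arbitrarily.

Write $u^k=u(u(\cdots u))$ for $u\in A$. If $u$ is primitive, then
$\Delta(u^k)=\sum\binom kiu^i\otimes u^{k-i}$. So $u^p$ is primitive
if $p$ is a prime.

\begin{defn}\label{deff}
We attach to each $b\in B$ a primitive element $f_b$ of the same
degree. For $x\in X$ let $f_x=x$. For $b=\langle\alpha,\beta\rangle$
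write $\mu=\alpha\beta=b_1\cdots b_n$ with $b_1\leq\dots\leq b_n$,
and put $\mu_S=\prod_{i\in S}b_i$. Let $S$ be the lexicographically
first set with $\mu_S=\alpha$. Then
\[
f_b=\begin{cases}
F_{n,S}(f_{b_1},\dots,f_{b_n})&\text{if $\mu$ is reduced},\\
(F_{n,S}-F_{n,T})(f_{b_1},\dots,f_{b_n})&\text{if $\mu$ is not reduced and $n>p$},\\
F_{p,S}(f_{b_1},\dots,f_{b_1})+f_{b_1}^p&\text{if $\mu=b_1^p$}.
\end{cases}
\]
In the second case $T$ is the first set of $p$ indices whose letters
are all equal. For $p=\infty$ only the first case occurs.

Define a linear map $e:R[B]_p\to A$ on reduced monomials by $e(1)=1$ and
\[
e(b_1\cdots b_n)=f_{b_1}(f_{b_2}(\cdots f_{b_n})),\qquad b_1\leq\dots\leq b_n.
\]
Thus $e(\mu)=0$ if $\mu$ is not reduced. Let $U_m$ be the span of the
$e(\mu)$ with $\mu$ of length $\leq m$.
\end{defn}

\begin{thm}\label{thmbasis}
\begin{itemize}
\item[(i)] The map $e:R[B]_p\to A$ is an isomorphism of graded coalgebras.
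\item[(ii)] For every tree $t$ with $n\geq1$ leaves and all
$b_1,\dots,b_n\in B$, in any order,
$t(f_{b_1},\dots,f_{b_n})\equiv e(b_1\cdots b_n)\pmod{U_{n-1}}$.
\end{itemize}
\end{thm}

\begin{proof}
The $f_b$ are primitive, so $\Delta e(\mu)=\sum_Se(\mu_S)\otimes e(\mu_{S^c})$
for reduced $\mu$, by \eqref{eqdelta}. Hence $e$ is a coalgebra map.
We prove bijectivity and (ii) together, by induction on the total
degree $d$. Both are clear for $d\leq1$. Let $d\geq2$.

1) By \eqref{eqfree} and induction, the products $e(\alpha)e(\beta)$,
for all pairs of degree $d$, form a basis of $A^{(d)}$. Let $N_m$ be
the span of those for which the pair has length $\leq m$. Thus
$N_1=0$ and $N_d=A^{(d)}$.

Let $t=t_1t_2$ have $n$ leaves, and let $b_1,\dots,b_n$ have total
degree $d$. Let $\alpha$ and $\beta$ be the products of the letters
placed on $t_1$ and on $t_2$. Applying (ii) to both factors, we get
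\begin{equation}\label{eqtree}
t(f_{b_1},\dots,f_{b_n})\equiv e(\alpha)e(\beta)\pmod{N_{n-1}}.
\end{equation}
So modulo $N_{n-1}$, the value of a multi-linear polynomial depends
only on its image under $\rho$. For $\mu=b_1\cdots b_n$ with
increasing letters, this gives
\[
F_{n,S}(f_{b_1},\dots,f_{b_n})\equiv
e(\mu_S)e(\mu_{S^c})-e(b_1)e(b_2\cdots b_n)\pmod{N_{n-1}}.
\]

2) We claim that every non-standard pair of degree $d$ and length $n$ satisfies
\begin{equation}\label{eqtri}
f_{\langle\alpha,\beta\rangle}\equiv e(\alpha)e(\beta)-e(\alpha\beta)\pmod{N_{n-1}}.
\end{equation}
In the first case of Definition \ref{deff} we have
$e(b_1)e(b_2\cdots b_n)=e(\alpha\beta)$. In the other two cases
$e(\alpha\beta)=0$. In the second, the two terms
$e(b_1)e(b_2\cdots b_n)$ cancel, and $e(\mu_T)=0$. In the third,
$f_{b_1}^p=e(b_1)e(b_1^{p-1})$. The claim follows in each case.

3) The reduced monomials of degree $d$ correspond bijectively to the
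pairs of degree $d$. Those of length $\geq2$ correspond to the
standard pairs, and then $e(\alpha\beta)=e(\alpha)e(\beta)$. Those of
length $1$ correspond to the non-standard pairs.

Arrange the pairs in finitely many layers, first by length, and
within one length the standard pairs before the others. By
\eqref{eqtri}, the $e(\mu)$ arise from the basis $e(\alpha)e(\beta)$
by a unitriangular transformation. So they form a basis of $A^{(d)}$.

4) We have $f_{\langle\alpha,\beta\rangle}\in U_1$. Hence
\eqref{eqtri} and induction on $m$ show that $N_m\subseteq U_m$, and
that $e(\alpha)e(\beta)\equiv e(\alpha\beta)$ modulo $U_{n-1}$ for
every pair of length $n$. If $\alpha$ or $\beta$ is not reduced, both
sides of this congruence are $0$. Now (ii) follows from
\eqref{eqtree}, the case $n=1$ being trivial.
\end{proof}

Consider the condition
\begin{equation}\tag{$*$}
\text{no integer $m$ with $0<m<p$ is a zero divisor in $R$.}
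\end{equation}
It holds for $R=\Z$ and for fields of characteristic $0$, with
$p=\infty$. It always holds if $p$ is a prime.

\begin{corollary}\label{corprim}
\begin{itemize}
\item[(i)] Under $(*)$, the elements $f_b$, $b\in B$, form a basis of
the module $\Prim(A)$ of primitive elements. In particular,
$\Prim(A)$ is generated by $X$ under the operations $F_{n,S}$ and,
if $p$ is a prime, the operation $u\mapsto u^p$.
\item[(ii)] For every $R$ and $X=\{x_1,\dots,x_n\}$, the $f_b$ for
which $b$ involves each variable exactly once form a basis of $\cP(n)$.
\end{itemize}
\end{corollary}

\begin{proof}
We work in $R[B]_p$. Suppose a reduced monomial $\mu$ of length
$\geq2$ has coefficient $r$ in a primitive element $g$. Let $b$ occur
in $\mu$ with exponent $m>0$. The coefficient of $b\otimes(\mu/b)$ in
$\Delta(g)$ is $mr$, so $mr=0$. Under $(*)$ this forces $r=0$. For
(ii), note that $e$ preserves the multi-degree in $X$, and that $m=1$
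in the multi-linear part.
\end{proof}

\section{Algebra of Constants and Hopf Subalgebras.}

For $x\in X$ let $\partial_x$ be the derivation of $A$ that maps $x$
to $1$ and the other variables to $0$. The algebra of constants is
$A_0=\bigcap_x\ker\partial_x$. Let $Y\subseteq B$ be the set of
symbols $\langle\alpha,\beta\rangle$ such that at least one letter of
$\alpha\beta$ belongs to $X$.

\begin{thm}\label{thmconst}
Assume $(*)$. Then $A_0$ is freely generated by the homogeneous
primitive elements $f_y$, $y\in Y$. That is, $y\mapsto f_y$ defines
an algebra isomorphism $R\{Y\}\to A_0$ which commutes with the co-addition.
\end{thm}

\begin{proof}
1) By \eqref{eqdelta}, $\partial_x=(\lambda_x\otimes\id)\Delta$, where
$\lambda_x$ extracts the coefficient of $x$. So under $e$, the map
$\partial_x$ corresponds to the usual derivative
$\partial/\partial x$ of $R[B]_p$. By $(*)$, the common kernel of
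these derivatives is $R[B\setminus X]_p$. Thus the $e(\mu)$, with
$\mu$ a reduced monomial over $B\setminus X$, form a basis of $A_0$.

2) The elements of $B\setminus X$ outside $Y$ are exactly the symbols
of the non-standard pairs over $B\setminus X$. Regard the elements of
$Y$ as variables of degree $1$. Then $B\setminus X$, with the induced
order, is a basic set over $Y$. Let $f'_b$ and $e'(\mu)$ be the
associated elements of $R\{Y\}$. They are given by the same recursion
as $f_b$ and $e(\mu)$. So the homomorphism $y\mapsto f_y$ maps $f'_b$
to $f_b$, and $e'(\mu)$ to $e(\mu)$. By Theorem \ref{thmbasis} for
$Y$, it maps a basis of $R\{Y\}$ to a basis of $A_0$. It commutes
with $\Delta$ because the $f_y$ are primitive.
\end{proof}

\begin{example}
Let $X=\{x\}$, with $x$ the least letter of $B$. For $p=\infty$,
Theorem \ref{thmbasis} refines the Taylor expansion of \cite{GH}. The
generators of $A_0$ of degree $\leq4$ are
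\[
(x,x,x),\quad F_{4,\{1,2\}}(x,x,x,x),\quad F_{4,\{1,2,3\}}(x,x,x,x),\quad[(x,x,x),x].
\]
For $p=2$ the list starts with $x^2$ and $[x^2,x]$.
\end{example}

By a Hopf subalgebra we mean a subalgebra $C\ni1$ with
$\Delta(C)\subseteq C\otimes C$. It need not be graded.

\begin{thm}\label{thmsub}
Let $K$ be any field. Every Hopf subalgebra $C$ of $K\{X\}$ is freely
generated by a set of primitive elements.
\end{thm}

\begin{proof}
Let $p$ be the characteristic of $K$, or $\infty$ if that is $0$. Put
$L=\Prim(A)$ and $P=C\cap L$.

1) We show that $P$ generates $C$. Let $\delta_m:A\to A_+^{\otimes m}$
be the iterated co-addition with $m$ factors, followed in each factor
by the projection along $K1$. Let $\operatorname{Sym}$ be the sum of
all permutations of the $m$ tensor factors. For primitive $u_i$ and
a tree $t$ with $k$ leaves, \eqref{eqdelta} gives
\[
\delta_m(t(u_1,\dots,u_k))=\begin{cases}
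0&k<m,\\ \operatorname{Sym}(u_1\otimes\dots\otimes u_m)&k=m.
\end{cases}
\]
The tensors $\operatorname{Sym}(f_{b_1}\otimes\dots\otimes f_{b_m})$,
for distinct reduced monomials $b_1\cdots b_m$, are linearly
independent. Indeed, they involve disjoint sets of basis tensors, and
the factorials of the exponents are non-zero in $K$. So $\delta_m$
maps $U_m$ into $\operatorname{Sym}(L^{\otimes m})$, with kernel $U_{m-1}$.

Let $c\in C\cap U_m$ with $m\geq1$. Then $\delta_m(c)$ lies in
$C^{\otimes m}\cap L^{\otimes m}=P^{\otimes m}$. Apply a linear
projection $L\to P$ in each factor. This shows that
$\delta_m(c)=\operatorname{Sym}(w)$ with $w\in P^{\otimes m}$.
Multiplying out $w$ with a fixed bracketing gives an element $c'$ of
the subalgebra generated by $P$. By Corollary \ref{corprim} and
Theorem \ref{thmbasis}(ii) we have $c'\in U_m$. Also
$\delta_m(c')=\delta_m(c)$, so $c-c'\in C\cap U_{m-1}$. The assertion
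follows by induction on $m$.

2) We now follow the leading term method of Kurosh \cite{Ku}. For
$0\neq f\in P$ let $\bar f$ be the homogeneous component of highest
degree. It is primitive. Let $G\subseteq A_+$ be the graded
non-unitary subalgebra generated by all $\bar f$. Choose
$Z\subseteq P$ such that the family $(\bar z)_{z\in Z}$ gives a basis
of $G/G^2$. By \eqref{eqfree}, multiplication $G\otimes G\to G^2$ is
bijective. By induction on the degree, the non-empty trees in the
$\bar z$ therefore form a basis of $G$.

Define homomorphisms $\psi,\varphi:K\{Z\}\to A$ by $\psi(z)=\bar z$
and $\varphi(z)=z$. Both commute with $\Delta$, and $\psi$ is
injective. Give $z$ the weight $\deg\bar z$. For $g\neq0$, the highest
component of $\varphi(g)$ is the image under $\psi$ of the component
of $g$ of highest weight. So $\varphi$ is injective as well.

Let $0\neq f\in P$. Then $\bar f=\psi(g)$ with $g$ homogeneous for
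the weight, and $g$ is primitive because $\psi\otimes\psi$ is
injective. Hence $f-\varphi(g)$ lies in $P$ and is zero or has
smaller degree than $f$. By induction, $P$ lies in the image of
$\varphi$. By 1), this image is $C$.
\end{proof}

\begin{remark}
Theorem \ref{thmsub} fails over $\Z$. For the subring $C$ generated
by $1$, $2x$, $y$ and $[x,y]$, the class of $[x,y]$ in $C_+/C_+^2$
has order $2$, so $C$ is not free.
\end{remark}

\section{Multi-linear Primitive Elements.}

Let sets $G_k\subseteq\cP(k)$, $k\geq2$, be given. The \emph{shuffle
monomials} in the $G_k$ are the following formal expressions. Each
variable is one. If $g\in G_k$, and if $m_1,\dots,m_k$ are shuffle
monomials in disjoint sets of variables, listed in increasing order
of their smallest variables, then $g(m_1,\dots,m_k)$ is one. They
form a basis of the free shuffle operad on the $G_k$, see \cite{DK}.

\begin{thm}\label{thmfree}
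Let $R$ be any commutative ring.
\begin{itemize}
\item[(i)] For $n\geq2$, the sequence of $\Sigma_n$-modules
\[
0\longrightarrow\cD(n)\longrightarrow\cP(n)
\stackrel{\rho}{\longrightarrow}W(n)\longrightarrow0
\]
is exact.
\item[(ii)] Suppose that, for each $k$, the map $\rho$ sends $G_k$
bijectively onto a basis of $W(k)$. Then the shuffle monomials in
$x_1,\dots,x_n$ form a basis of $\cP(n)$.
\end{itemize}
In particular, $\cP$ is the free shuffle operad on the elements
$\gamma(x_S\cdot x_{S^c})$, $S\neq\{1\}$. There are $2^n-3$ of these in arity $n$.
\end{thm}

\begin{proof}
1) By multi-linearity, the assertion of (ii) is unaffected if each
$G_k$ is replaced by another basis of its span. So we may assume that
$G_k=\{F_{k,S}:S\neq\{1\}\}$ for an admissible family.

Take $p=\infty$ and $X=\{x_1,\dots,x_n\}$. While constructing $B$,
order it so that $b<b'$ whenever the smallest variable involved in
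$b$ is smaller than that in $b'$. A multi-linear symbol
$b=\langle\alpha,\beta\rangle$ then amounts to the following data:
multi-linear letters $b_1<\dots<b_k$ in disjoint sets of variables,
and a non-empty proper subset $S\neq\{1\}$ of $\{1,\dots,k\}$. For
this symbol, $f_b=F_{k,S}(f_{b_1},\dots,f_{b_k})$. So the
multi-linear letters correspond bijectively to the shuffle monomials,
and $f_b$ is the value of the corresponding monomial. Corollary
\ref{corprim}(ii) gives (ii).

2) Use the basis from (ii) for the family of Example \ref{exadm}. The
monomials containing at least two operations lie in $\cD(n)$, which
$\rho$ annihilates by Lemma \ref{lemroot}. The remaining ones are the
$F_{n,S}$, which $\rho$ maps to a basis of $W(n)$. This gives (i).
\end{proof}

\begin{corollary}\label{corsym}
The operad $\cP$ is free as a symmetric operad if and only if each
$\rho:\cP(n)\to W(n)$ has a $\Sigma_n$-equivariant section. In that
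case it is free on the images of any such sections.
\end{corollary}

\begin{proof}
The free symmetric operad on the modules $W(n)$ has as a basis the
shuffle monomials in bases of the $W(n)$. (Order the inputs at each
vertex of a tree by their smallest leaves.) Equivariant sections
define a morphism from this operad to $\cP$, which is bijective by
Theorem \ref{thmfree}(ii).

Conversely, let $\cP$ be free on $\Sigma_n$-modules $G(n)$. Since
$\cP(0)=0$ and $\cP(1)=R$, we have $G(0)=G(1)=0$. Then
$\cP(n)=G(n)\oplus\cD(n)$, and $\rho:G(n)\to W(n)$ is bijective by
Theorem \ref{thmfree}(i).
\end{proof}

\begin{corollary}
Over a field of characteristic $0$, a generating set of the symmetric
operad $\cP$ contains at least $\max(1,n-2)$ operations of arity $n$,
for each $n\geq2$. These bounds are attained.
\end{corollary}

\begin{proof}
By Theorem \ref{thmfree}(i), a set of operations generates $\cP$ if
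and only if, for each $n$, its image generates the
$\Sigma_n$-module $W(n)$. By Young's rule, $W(n)$ contains the trivial
module $n-2$ times. It contains the irreducible module of shape
$(n-j,j)$, $1\leq j\leq n/2$, exactly $n-2j+1$ times, and it contains
no others. The least number of generators of a module is the maximum
of $\lceil\text{multiplicity}/\text{dimension}\rceil$ over the
irreducible modules. The shape $(n-1,1)$ contributes $1$, and the
shapes with $j\geq2$ contribute at most $n-3$.
\end{proof}

\begin{example}
By Theorem \ref{thmfree}, the exponential generating series $f(t)$ of
$\cP$ satisfies $f=t+\sum_{n\geq2}(2^n-3)f^n/n!$. For $a=e^f-1$ this
is the Catalan equation $a=t+a^2$. We recover the ranks
$1,1,8,78,1104,\dots$ found in \cite{Ho}.
\end{example}

\section{The Hausdorff Series.}

Call a series $E=1+x+E_2+E_3+\dots\in\Q\{\{x\}\}$, with $E_k$
homogeneous of degree $k$, an \emph{exponential} if
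$\Delta(E)=E\otimes E$. One example is $\sum x^k/k!$. Another is the
series $\exp$ of \cite{DG}, characterized by
$\exp(x)\exp(x)=\exp(2x)$; see step 1) in the proof of Theorem 6.1 of \cite{GH}.

There is a unique series $H(x,y)$ without constant term such that
$E(H)=E(x)E(y)$. It satisfies $H(x,0)=H(0,x)=x$. Its components are
primitive, by the argument of \cite{GH}: we have
\[
E(\Delta H)=E(H)\otimes E(H)=E(H\otimes1+1\otimes H),
\]
and $z\mapsto E(z)$ is injective on series without constant term.

\begin{defn}
For $\emptyset\neq S\subsetneq\un$, let $h_S\in\cP(n)$ be the part of
\[
z=H\Bigl(\sum_{i\in S}x_i,\ \sum_{i\in S^c}x_i\Bigr)
\]
that is multi-linear in $x_1,\dots,x_n$. For $i+j=n$ put
$h_{i,j}=h_{\{1,\dots,i\}}$.
\end{defn}

Clearly $\sigma h_S=h_{\sigma(S)}$ for $\sigma\in\Sigma_n$. The
operation $h_{i,j}$ is the polarization of the component $H_{i,j}$ of
bidegree $(i,j)$. It takes the value $i!\,j!\,H_{i,j}(x,y)$ when the
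first $i$ arguments are $x$ and the others are $y$.

\begin{proposition}\label{propsection}
For every exponential, the map
\[
s:W(n)\to\cP(n),\qquad\sum c_Sv_S\mapsto\sum c_Sh_S,
\]
is an equivariant section of $\rho$ over $\Q$.
\end{proposition}

\begin{proof}
For $J\subseteq\un$, let $z_J$ be the part of $z$ that is multi-linear
in the $x_j$, $j\in J$, and involves no other variable. It is
primitive, and $z_{\{j\}}=x_j$. Let $\epsilon_J$ be the corresponding
part of $E(x_1+\dots+x_n)$. The image of $E$ in $\Q[[x]]$ is
group-like, hence equal to $e^x$. So $|\epsilon_J|=1$.

Comparing multi-linear parts in the defining equation of $H$ gives
\begin{equation}\label{eqh}
h_S=\epsilon_S\cdot\epsilon_{S^c}-\epsilon_{\un}
-\sum_{k=2}^{n-1}\ \sum_{(J_1,\dots,J_k)}E_k(z_{J_1},\dots,z_{J_k}).
\end{equation}
The inner sum runs over the ordered partitions of $\un$, and the
$z_{J_i}$ are placed on the leaves from left to right. The term
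$k=n$ has been written as $\epsilon_{\un}$.

By Lemma \ref{lemroot}(ii), $\rho$ annihilates the double sum. With
\eqref{eqrho} we get $\rho(h_S)=v_S-\rho(\epsilon_{\un})$. The last
term does not depend on $S$, so $\rho\circ s=\id$ on $W(n)$.
\end{proof}

\begin{thm}\label{thmhaus}
Let $R\supseteq\Q$, and let $H=\log(\exp(x)\exp(y))$ be the
non-associative Hausdorff series. The operations $h_{i,j}$,
$i,j\geq1$, generate $\cP$. A complete set of relations is:
\begin{itemize}
\item[(i)] $h_{i,j}$ is symmetric in its first $i$ and in its last $j$ arguments;
\item[(ii)] $\sum_{\emptyset\neq S\subsetneq\un}h_S=0$ for each $n\geq2$.
\end{itemize}
Thus $\cP$ is the free operad on the $\Sigma_n$-modules
$V(n)/R\sum_Sv_S$, $n\geq2$.
\end{thm}

\begin{proof}
From $\exp(x)\exp(x)=\exp(2x)$ we get $H(x,x)=2x$. Substitute
$x_1+\dots+x_n$ for $x$ and take the multi-linear part. This gives (ii).

So $v_S\mapsto h_S$ is well defined on $V(n)/R\sum_Sv_S$, which is
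the $\Sigma_n$-module presented by (i) and (ii). Since $2^n-2$ is
invertible, $W(n)$ maps isomorphically onto this quotient. Under this
identification, $v_S\mapsto h_S$ is the section $s$ of Proposition
\ref{propsection}. Corollary \ref{corsym} finishes the proof.
\end{proof}

\begin{example}
We have $h_{1,1}(x_1,x_2)=\frac12[x_1,x_2]$. From \eqref{eqh}, the associator is
\begin{align*}
(x_1,x_2,x_3)={}&h_{2,1}(x_1,x_2,x_3)-h_{1,2}(x_1,x_2,x_3)\\
&+h_{1,1}(h_{1,1}(x_1,x_2),x_3)-h_{1,1}(x_1,h_{1,1}(x_2,x_3)).
\end{align*}
\end{example}

\begin{remark}
Let $L$ be a vector space over a field of characteristic $0$. By
Theorem \ref{thmhaus}, a $\cP$-algebra structure on $L$, that is, a
Sabinin algebra structure, is the same as an arbitrary formal series
$\Phi:L\times L\to L$ with $\Phi(x,0)=\Phi(0,x)=x$ and $\Phi(x,x)=2x$.
The series $\Phi$ is the value of $H$ in $L$.
\end{remark}

We finally show that the hypothesis $R\supseteq\Q$ is necessary for
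any choice of generators.

\begin{thm}\label{thmsharp}
Let $n\geq2$. The map $\rho:\cP(n)\to W(n)$ has a
$\Sigma_n$-equivariant section if and only if $(n-1)!$ is invertible
in $R$. Hence $\cP$ is a free symmetric operad if and only if $R\supseteq\Q$.
\end{thm}

\begin{proof}
1) Let $\Lambda=\Z[1/(n-1)!]$ and $E=\sum x^k/k!$. The $E_k$ with
$k<n$ and the $\epsilon_J$ with $\#J<n$ have coefficients in
$\Lambda$. For $\#J\geq2$, the element $z_J$ is either $0$ or, after
renaming the variables, an element $h_{S'}$ of arity $\#J$. By
\eqref{eqh} and induction on the arity, all $z_J$ with $\#J<n$ have
coefficients in $\Lambda$. So the same holds for
$h_S+\epsilon_{\un}$. On $W(n)$ we can write
\[
s\Bigl(\sum c_Sv_S\Bigr)=\sum c_S(h_S+\epsilon_{\un}).
\]
Thus $s$ is defined over $\Lambda$. Extending scalars gives a section
over every $\Lambda$-algebra.

2) Conversely, let $s$ be an equivariant section over $R$. We may
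assume $n\geq3$. The element
\[
w=\sum_{i=1}^n\bigl(v_{\{i\}}-v_{\un\setminus\{i\}}\bigr)\in W(n)
\]
is invariant under $\Sigma_n$. So the coefficients of $s(w)$ are
constant on the orbits of trees. The coefficient of $v_{\{1\}}$ in
$\rho(s(w))=w$ is $1$. It is also the sum of the coefficients in
$s(w)$ of the trees of the form $x_1\cdot t$. The permutations of
$x_2,\dots,x_n$ act freely on these trees. Hence $1$ is a multiple of
$(n-1)!$ in $R$.

The last assertion follows from Corollary \ref{corsym}.
\end{proof}

\section{Other Free Algebras.}

We consider two variations of the free magma algebra.

(a) For $2\leq N\leq\infty$, the free $\mathcal Mag_N$-algebra of
\cite{Ho} has one operation $\vee^k$ of arity $k$ for each integer
$k$ with $2\leq k\leq N$. The product is $\vee^2$. A unit is adjoined
by the rule that arguments equal to $1$ are deleted, with
$\vee^1=\id$ and $\vee^0=1$. Let $V(n)$ be the free module on the
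ordered partitions of $\un$ into at least $2$ and at most $N$ blocks.

(b) For the free commutative non-associative algebra, let $V(n)$ be
the free module on the unordered partitions of $\un$ into two blocks.

In both cases $\Delta$ is given by \eqref{eqdelta}, and $\cP$, $\cD$
and $W(n)\subseteq V(n)$ are defined as before. The root map sends a
tree to the partition of its leaves at the root.

\begin{thm}\label{thmother}
Theorem \ref{thmfree}(i) and (ii) hold in cases (a) and (b), over
every commutative ring. If $R\supseteq\Q$, then $\cP$ is the free
symmetric operad on the modules $W(n)$. The rank of $W(n)$ is
\[
\sum_{k=2}^{\min(n,N)}k!\,S(n,k)-1\quad\text{in case (a)},\qquad
2^{n-1}-2\quad\text{in case (b)},
\]
where the $S(n,k)$ are the Stirling numbers of the second kind.
\end{thm}

\begin{proof}
1) Formula \eqref{eqrho} now says that $\rho(\vee^k(g_1,\dots,g_k))$
is $|g_1|\cdots|g_k|$ times the basis vector of the corresponding
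partition. Let $v_{\{1\}}$ denote the vector of the partition into
$\{1\}$ and its complement. Lemma \ref{lemroot} and Proposition
\ref{propgamma} use only this formula and \eqref{eqdelta}, so they
remain valid. Applying $\gamma$ to one tree for each partition $\pi$
gives an admissible family $F_{n,\pi}$.

2) We use section 2 with $p=\infty$. In case (a), the left side of
\eqref{eqfree} becomes the degree $d$ part of
$\bigoplus_kA_+^{\otimes k}$, and pairs are replaced by tuples
$(\alpha_1,\dots,\alpha_k)$ with $2\leq k\leq N$. In case (b) it
becomes the degree $d$ part of the symmetric square of $A_+$, and
pairs are unordered. The standard tuples are still the pairs
consisting of the least letter and the product of the other letters.
For a non-standard tuple put $f_b=F_{n,\pi}(f_{b_1},\dots,f_{b_n})$,
where $\pi$ is a partition of the positions that produces the tuple.

In step 1) of the proof of Theorem \ref{thmbasis}, the elements
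$\vee^k(e(\alpha_1),\dots,e(\alpha_k))$ form a basis of $A^{(d)}$.
Applying (ii) to the $k$ branches at the root gives \eqref{eqtree},
with this element in place of $e(\alpha)e(\beta)$. Then \eqref{eqtri}
reads
\[
f_{\langle\alpha_1,\dots,\alpha_k\rangle}\equiv
\vee^k(e(\alpha_1),\dots,e(\alpha_k))-e(\alpha_1\cdots\alpha_k)\pmod{N_{n-1}},
\]
and steps 3) and 4) are unchanged. The proofs of Corollary
\ref{corprim}(ii), Theorem \ref{thmfree} and Corollary \ref{corsym}
now apply, with partitions in place of subsets.

3) If $R\supseteq\Q$, averaging any section of $\rho$ over $\Sigma_n$
gives an equivariant one.
\end{proof}

\begin{remark}
For $N=\infty$ there are $1$, $11$ and $73$ generators in arities
$2$, $3$ and $4$. The resulting ranks $1,1,14,198$ of $\cP(n)$,
$n\leq4$, agree with the dimension formula of \cite{Ho}.
\end{remark}

\end{document}
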